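\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\HH}{\mathrm H}
\newcommand{\bH}{\bar H_\eps}
\newcommand{\ms}{m^\star_\eps}
\newcommand{\one}{\mathbf 1}
\newcommand{\capa}{\mathrm{Cap}(B^-,B^+)}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} [#2]\\}

\title{A short proof of Kramers' law for a continuous mean-field model\\ at low temperature and strong interaction}
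\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ diffusions in the potential $z^4/4-z^2/2$ at temperature $\eps$, with a quadratic mean-field coupling of strength $J>1$. Bashiri and Menz proved an Eyring--Kramers formula for the average time that the empirical mean needs to pass from one well to the other, with relative error $O(\sqrt{\log(N)^3/N})+O(\eps)$. We give a short proof of this formula, with relative error $O(\eps)$ uniformly in $N\ge2$. The capacity is computed along straight lines through a single hyperplane, where Pr\'ekopa's theorem controls the fluctuations. The mass of the equilibrium potential is written exactly as a one-dimensional integral. No local central limit theorem, equivalence of ensembles or two-scale estimate is needed.
\end{abstract}

\section*{Introduction}

A random system is called \emph{metastable} if it spends long periods near one of several preferred states and changes between them only through rare fluctuations. For a reversible diffusion, the average waiting time for such a change is typically the exponential of an energy barrier, multiplied by a prefactor built from curvatures of the energy. A statement of this kind is known as \emph{Kramers' law}, or as the \emph{Eyring--Kramers formula}; see \cite{BdH15}.

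This paper concerns Kramers' law for the system
\begin{equation}\label{EqSDE}
dx_i(t)=-\psi'(x_i(t))\,dt-\frac JN\sum_{j=0}^{N-1}\big(x_i(t)-x_j(t)\big)\,dt+\sqrt{2\eps}\,dB_i(t),\qquad 0\le i\le N-1,
\end{equation}
where $\psi(z)=\frac14z^4-\frac12z^2$ and the $B_i$ are independent Brownian motions. For $J>1$, small $\eps$ and large $N$, Bashiri and Menz \cite{BM21} determined the average transition time of the empirical mean, including the prefactor. To our knowledge theirs is the only previous proof. It uses a local Cram\'er theorem and an equivalence of ensembles, both established uniformly in $\eps$ by Fourier analysis, together with the two-scale approach of \cite{GORV} and Laplace asymptotics for families of single-site measures.

We prove their theorem, with a smaller error term, without these tools. Like them, we start from the \emph{potential-theoretic approach} of \cite{BEGK04}, which expresses the transition time as a mass divided by a capacity. The rest of the argument consists of three observations.
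\begin{itemize}
\item Along each line in the direction $(1,\dots,1)$ the Hamiltonian is a quartic polynomial with only two coefficients that matter and vary from line to line. One integration by parts and one application of Pr\'ekopa's theorem show that both are small on average. This gives both bounds on the capacity.
\item By symmetry, the mass is half of the partition function. A Gaussian linearisation turns the latter into a one-dimensional integral involving only the macroscopic Hamiltonian.
\item After rescaling, the second derivative of the macroscopic Hamiltonian lies between the Cram\'er--Rao and the Brascamp--Lieb bounds, and both are close to $\psi''$.
\end{itemize}

We now comment on earlier work and on the origin of these ideas. Bounding a capacity from above with a one-dimensional test function, and from below by restriction to parallel lines, is the method of \cite{BEGK04}. It was made uniform in the dimension for nearest-neighbour chains by Barret, Bovier and M\'el\'eard \cite{BBM10}, and for the two-dimensional Allen--Cahn equation by Berglund, Di Ges\`u and Weber \cite{BDW17}. The latter paper also uses symmetry to reduce the mass to the partition function. These works compare the directions transversal to the transition with a Gaussian measure. For \eqref{EqSDE} the transversal quartic energy is of order $N\eps$, so we keep the true transversal measure and use only its log-concavity. The Gaussian linearisation is the Hubbard--Stratonovich transformation, a standard device for Curie--Weiss models; see for instance \cite{EN78}. The double-well shape of the macroscopic Hamiltonian is deduced in \cite{BM21} from \cite{HT10}; we prove it directly.

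For mean-field diffusions at fixed temperature, recent results include exponentially long confinement and asymptotically exponential exit laws \cite{Mon25,CC26}, and sharp exponential time scales on the circle \cite{Ban26}. We do not treat that regime, nor the rough high-temperature bounds in the last chapter of \cite{BM21}.

\paragraph{Outline of the paper.}
Chapter \ref{ChapModel} contains the definitions and the theorem, and Chapter \ref{ChapProof} contains the proof. The appendix states the classical facts from analysis that we use.

\paragraph{Notation.}
\begin{itemize}
\item $J>1$ is fixed, $N\ge2$, and $0<\eps\le\eps_0$, where $\eps_0$ is small and depends only on $J$.
\item $c$ and $C$ are positive constants that depend only on $J$ and may change from line to line. $O(g)$ denotes a quantity whose absolute value is at most $Cg$.
\item $\one=(1,\dots,1)\in\R^N$ and $n=N/\eps$. In particular, $1/n\le\eps$.
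\end{itemize}

\section{The model and the result}\label{ChapModel}

We define the microscopic model in Section \ref{SecMicro} and the macroscopic Hamiltonian in Section \ref{SecMacro}, using the notation of \cite{BM21}. The theorem is stated in Section \ref{SecResult}.

\subsection{The microscopic model}\label{SecMicro}

Write $Px=\frac1N\sum_ix_i$ for the \emph{empirical mean}, and set $\psi_J(z)=\psi(z)+\frac J2z^2=\frac14z^4+\frac{J-1}2z^2$. The \emph{microscopic Hamiltonian} is
\begin{equation}\label{EqHam}
\HH(x)=\frac1\eps\sum_i\psi(x_i)+\frac{J}{4N\eps}\sum_{i,j}(x_i-x_j)^2
=\frac1\eps\sum_i\psi_J(x_i)-\frac{nJ}2(Px)^2 .
\end{equation}
The solution of \eqref{EqSDE} has generator $\eps(\Delta-\nabla\HH\cdot\nabla)$. It is reversible with respect to the finite measure $\ee^{-\HH}dx$, and it is recurrent.

\subsection{The macroscopic energy landscape}\label{SecMacro}

The \emph{Cram\'er transform} $\varphi_\eps$ and the \emph{macroscopic Hamiltonian} $\bH$ are defined by
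\[
\varphi^*_\eps(\sigma)=\log\int_\R\ee^{\sigma z-\psi_J(z)/\eps}\,dz,\qquad
\varphi_\eps(m)=\sup_{\sigma\in\R}\big(\sigma m-\varphi_\eps^*(\sigma)\big),\qquad
\bH(m)=\varphi_\eps(m)-\frac{J}{2\eps}m^2 .
\]
All three functions are smooth and even. Lemma \ref{LemLandscape} shows that $\bH$ has a local maximum at $0$, two global minima at $\pm\ms$ with $\ms=1+O(\eps)$, and no other critical point.

\subsection{The Eyring--Kramers formula}\label{SecResult}

For $\eta\in[0,\frac14]$, put $a=\ms-\eta$ and
\[
B^-=\{x\in\R^N: Px\le-a\},\qquad B^+=\{x\in\R^N: Px\ge a\}.
\]
Let $\cT=\inf\{t>0: x(t)\in B^+\}$. Let $\nu_{B^-,B^+}$ be the \emph{last-exit biased distribution} on $\partial B^-$, whose definition is recalled in Subsection \ref{SubsecPot}.

\begin{theorem}\label{ThmMain}
Let $J>1$. There is $\eps_0>0$ such that, for all $\eps\in(0,\eps_0]$, $N\ge2$ and $\eta\in[0,\frac14]$,
\begin{equation}\label{EqMain}
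\E_{\nu_{B^-,B^+}}[\cT]=
\frac{2\pi\sqrt{\varphi_\eps''(-\ms)}\ \ee^{N(\bH(0)-\bH(-\ms))}}
{\eps\sqrt{\bH''(-\ms)\,|\bH''(0)|\,\varphi_\eps''(0)}}\ \big(1+O(\eps)\big).
\end{equation}
Both $\eps_0$ and the constant in $O(\eps)$ depend only on $J$.
\end{theorem}

The main theorem of \cite[Section 1.3]{BM21} is \eqref{EqMain} for large $N$, with the additional error term $O(\sqrt{\log(N)^3/N})$, and for the particular choice
\[
\eta=\bigg(\frac{2\log(N/\eps)}{N\bH''(-\ms)}\bigg)^{1/2}.
\]
By Lemma \ref{LemLandscape}, this $\eta$ is $O(\sqrt{\log(n)/n})$, hence at most $\frac14$ for small $\eps$. So Theorem \ref{ThmMain} contains that result.

\section{The Eyring--Kramers formula at low temperature}\label{ChapProof}

Section \ref{SecPrelim} provides three preliminary lemmas. In Section \ref{SecProof} we deduce the theorem from two bounds on the capacity and one estimate of the mass. These are proved in Sections \ref{SecUpper}--\ref{SecMass}.

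\subsection{Preliminaries}\label{SecPrelim}

\subsubsection{The saddle hyperplane}

Let $\Sigma=P^{-1}(0)$, with its $(N-1)$-dimensional Lebesgue measure $dy$. Every $x\in\R^N$ can be written uniquely as $x=y+m\one$ with $y\in\Sigma$ and $m=Px$, and then $dx=\sqrt N\,dy\,dm$. Expanding \eqref{EqHam} and using $\sum_iy_i=0$ gives
\begin{equation}\label{EqLine}
\HH(y+m\one)=\HH(y)-\frac n2m^2+nD(y,m),\qquad
D(y,m)=\frac14m^4+\frac32\,q(y)\,m^2+r(y)\,m,
\end{equation}
where $q(y)=\frac1N\sum_iy_i^2$ and $r(y)=\frac1N\sum_iy_i^3$. Let $\langle\cdot\rangle$ denote the average under the probability measure on $\Sigma$ proportional to $\ee^{-\HH(y)}dy$, and define
\[
A=\sqrt N\int_\Sigma\ee^{-\HH(y)}\,dy,\qquad R(m)=\big\langle\ee^{-nD(\cdot,m)}\big\rangle .
\]
Then, for every measurable $F:\R\to[0,\infty)$,
\begin{equation}\label{EqMarginal}
\int_{\R^N}F(Px)\,\ee^{-\HH(x)}\,dx=A\int_\R F(m)\,\ee^{nm^2/2}R(m)\,dm .
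\end{equation}

\begin{lemma}\label{LemSaddle}
We have
\begin{enumerate}
\item[(i)] $\langle q\rangle\le\eps/(J-1)$;
\item[(ii)] $R\le1$ on $\R$, and $n\langle r^2\rangle\le3\langle q\rangle$;
\item[(iii)] $A=\sqrt{n(J-1)/(2\pi)}\ \ee^{-N\bH(0)}\,(1+O(\eps))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integration by parts on $\Sigma$ gives $\langle y\cdot\nabla\HH\rangle=N-1$. For $y\in\Sigma$,
\[
y\cdot\nabla\HH(y)=\frac1\eps\sum_i\big(y_i^4+(J-1)y_i^2\big)\ge n(J-1)\,q(y),
\]
and the claim follows.

(ii) The function
\[
\HH(y)+nD(y,m)=\frac1{4\eps}\sum_i(y_i+m)^4+\frac{J-1}{2\eps}|y|^2
\]
is jointly convex on $\Sigma\times\R$ and invariant under $(y,m)\mapsto(-y,-m)$. Hence $R$ is even, and it is log-concave by Pr\'ekopa's theorem (Section \ref{SecLogConcave}). It is therefore maximal at $0$, where $R(0)=1$. In particular,
\[
0\ge R''(0)=n^2\langle r^2\rangle-3n\langle q\rangle .
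\]
Differentiation under the integral is justified by the quartic growth of $\HH$.

(iii) We have $\bH(0)=-\varphi_\eps^*(0)$. Thus, by \eqref{EqHam} and \eqref{EqMarginal},
\[
\ee^{-N\bH(0)}=\int_{\R^N}\ee^{-\sum_i\psi_J(x_i)/\eps}\,dx=A\int_\R\ee^{-n(J-1)m^2/2}R(m)\,dm .
\]
Since $\ee^{-u}\ge1-u$ and, by symmetry, $\langle r\rangle=0$, we have
\[
1-n\Big(\frac14m^4+\frac32\langle q\rangle m^2\Big)\le R(m)\le1 .
\]
So the average of $R$ under the centred Gaussian law of variance $1/(n(J-1))$ is $1+O(1/n+\langle q\rangle)=1+O(\eps)$. This proves (iii).
\end{proof}

\subsubsection{Analysis of the energy landscape}

From now on we write $U=\eps\bH$, so that $N\bH=nU$ and $\eps\varphi_\eps''=J+U''$.

\begin{lemma}\label{LemLandscape}
For all $m\in\R$,
\begin{equation}\label{EqCurvature}
U''(m)=\psi''(m)+O\big(\eps(1+m^2)\big).
\end{equation}
The critical points of $U$ are a local maximum at $0$ and two global minima at $\pm\ms$, where $\ms=1+O(\eps)$. Moreover, $U''(0)=-1+O(\eps)$ and $U''(\pm\ms)=2+O(\eps)$.
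\end{lemma}

\begin{proof}
Fix $m$. Put $w(z)=\psi_J''(z)=J-1+3z^2$ and $S(z)=\psi_J(z)/\eps-\varphi_\eps'(m)z$. Let $\langle\cdot\rangle_m$ be the average under the probability measure on $\R$ proportional to $\ee^{-S(z)}dz$. By Section \ref{SecCramer}, this measure has mean $m$ and variance $v=1/\varphi_\eps''(m)$. In particular, $\eps/v=J+U''(m)$.

Integration by parts gives $\langle(z-m)S'\rangle_m=1$ and $\langle(S')^2\rangle_m=\langle w\rangle_m/\eps$. The Cauchy--Schwarz inequality therefore yields the Cram\'er--Rao bound
\[
\eps/v\le\langle w\rangle_m=w(m)+3v .
\]
In the other direction, the Brascamp--Lieb inequality (Section \ref{SecLogConcave}) gives $v\le\eps\langle1/w\rangle_m$, and in particular $v\le\eps/(J-1)$. Since $1/w$ has a bounded second derivative, Taylor's formula at $m$ shows that $\langle1/w\rangle_m\le1/w(m)+Cv$. Hence $(1-C\eps)\,v\le\eps/w(m)$. Altogether,
\[
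(1-C\eps)\,w(m)\le J+U''(m)\le w(m)+C\eps ,
\]
which proves \eqref{EqCurvature} because $w=J+\psi''$.

As $U'(0)=0$, integrating \eqref{EqCurvature} gives $U'(m)=m\big(m^2-1+O(\eps(1+m^2))\big)$. So $U'<0$ on $(0,1-C\eps]$ and $U'>0$ on $[1+C\eps,\infty)$. Between these two intervals, $U''=2+O(\eps)>0$. The remaining claims follow from this, from \eqref{EqCurvature} at $m=0$, and from the evenness of $U$.
\end{proof}

We take $\eps_0$ so small that $|\ms-1|\le\frac15$ and $n\ge8$. Then $\frac12\le a\le\frac65$.

\subsubsection{Tools from potential theory}\label{SubsecPot}

Let $\cT_B$ denote the hitting time of a set $B$. The \emph{equilibrium potential} is $f^*(x)=\PP_x[\cT_{B^-}<\cT_{B^+}]$. It is continuous, equals $1$ on $B^-$ and $0$ on $B^+$, and is smooth in between. Let $G$ be the Green function of the process killed on $B^+$. The \emph{equilibrium measure} is the measure $e_{B^-,B^+}$ on $\partial B^-$ such that $f^*(x)=\int G(x,x')\,e_{B^-,B^+}(dx')$ for $x\notin B^+$. The \emph{capacity} and the last-exit biased distribution are
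\[
\capa=\int\ee^{-\HH}\,de_{B^-,B^+},\qquad d\nu_{B^-,B^+}=\frac{\ee^{-\HH}\,de_{B^-,B^+}}{\capa}.
\]
We use two general identities for reversible diffusions; see \cite[Corollary 7.30 and Theorem 7.33]{BdH15} or \cite[(2.27) and (2.15)]{BEGK04}. For the underlying theory, which does not require bounded sets, see \cite[Chapters 2 and 4]{FOT}.

\begin{lemma}\label{LemPot}
Let $\cE(f)=\eps\int_{\R^N}|\nabla f|^2\,\ee^{-\HH}dx$. Then
\begin{equation}\label{EqTime}
\E_{\nu_{B^-,B^+}}[\cT]=\frac{\int_{\R^N}f^*\,\ee^{-\HH}\,dx}{\capa},
\end{equation}
and the Dirichlet principle holds:
\begin{equation}\label{EqDirichlet}
\capa=\cE(f^*)=\min\big\{\cE(f): f\in H^1(\ee^{-\HH}dx),\ 0\le f\le1,\ f|_{B^-}=1,\ f|_{B^+}=0\big\}.
\end{equation}
\end{lemma}

\subsection{The proof of Theorem \ref{ThmMain}}\label{SecProof}

Propositions \ref{PropUpper} and \ref{PropLower} below, combined with Lemma \ref{LemSaddle}(iii), give
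\[
\capa=\frac{A}{\sqrt{2\pi n}}\,(1+O(\eps))=\frac{\sqrt{J-1}}{2\pi}\,\ee^{-N\bH(0)}\,(1+O(\eps)).
\]
Inserting this and Proposition \ref{PropMass} into \eqref{EqTime}, we obtain
\begin{equation}\label{EqExplicit}
\E_{\nu_{B^-,B^+}}[\cT]=2\pi\sqrt{\frac{J+2}{2(J-1)}}\ \ee^{N(\bH(0)-\bH(-\ms))}\,(1+O(\eps)).
\end{equation}
By Lemma \ref{LemLandscape}, the prefactor in \eqref{EqMain} equals
\[
2\pi\sqrt{\frac{J+U''(-\ms)}{U''(-\ms)\,|U''(0)|\,(J+U''(0))}}=2\pi\sqrt{\frac{J+2}{2(J-1)}}\ (1+O(\eps)).
\]
Thus \eqref{EqExplicit} implies \eqref{EqMain}. \qed

\subsection{Upper bound on the capacity}\label{SecUpper}

\begin{proposition}\label{PropUpper}
We have $\capa\le(1+C\eps)\,A/\sqrt{2\pi n}$.
\end{proposition}

\begin{proof}
Let $L=\int_{-a}^a\ee^{-nt^2/2}dt$. Since $a\ge\frac12$, Chebyshev's inequality gives $L\ge\sqrt{2\pi/n}\,(1-4/n)$. Define $h(m)=L^{-1}\int_m^a\ee^{-nt^2/2}dt$ on $[-a,a]$, and extend $h$ by $1$ to the left and by $0$ to the right. The function $f(x)=h(Px)$ is admissible in \eqref{EqDirichlet}, and $\eps|\nabla f|^2=h'(Px)^2/n$. By \eqref{EqMarginal} and $R\le1$,
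\[
\capa\le\frac An\int_{-a}^ah'(m)^2\,\ee^{nm^2/2}\,dm=\frac A{nL}\le\frac{A}{\sqrt{2\pi n}}\,(1+C\eps).\qedhere
\]
\end{proof}

\subsection{Lower bound on the capacity}\label{SecLower}

\begin{proposition}\label{PropLower}
We have $\capa\ge(1-C\eps)\,A/\sqrt{2\pi n}$.
\end{proposition}

\begin{proof}
\step{1}{Restriction to lines.}
For $y\in\Sigma$, let $f_y(m)=f^*(y+m\one)$ and
\[
X(y)=\int_{-a}^a\ee^{-nm^2/2+nD(y,m)}\,dm .
\]
Since $f_y(-a)=1$ and $f_y(a)=0$, the Cauchy--Schwarz inequality gives
\[
\int_{-a}^af_y'(m)^2\,\ee^{nm^2/2-nD(y,m)}\,dm\ge\frac1{X(y)} .
\]
Moreover, $f_y'(m)^2\le N|\nabla f^*(y+m\one)|^2$. Integrating over $y$ and using \eqref{EqLine}, we find
\begin{equation}\label{EqLines}
\capa=\cE(f^*)\ge\frac An\,\Big\langle\frac1X\Big\rangle .
\end{equation}

\step{2}{A bound that holds on every line.}
Set $\theta(y)=3q(y)+n\,r(y)^2$. We claim that there is a numerical constant $C_0$ such that
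\begin{equation}\label{EqPointwise}
\frac1{X(y)}\ge\sqrt{\frac n{2\pi}}\,\Big(1-C_0\Big(\theta(y)+\frac1n\Big)\Big)\qquad\text{for all }y\in\Sigma .
\end{equation}
We take $C_0\ge8$. Then the right-hand side is negative when $\theta>\frac18$, so we may assume that $\theta\le\frac18$.

The interval $[-a,a]$ is symmetric, so the factor $\ee^{nrm}$ in the integral defining $X$ can be replaced by $\cosh(nrm)$, which is at most $\ee^{n^2r^2m^2/2}$. This gives
\[
X\le\int_{-a}^a\ee^{-nm^2/2+u(m)}\,dm,\qquad\text{where } u(m)=n\Big(\frac14m^4+\frac\theta2m^2\Big).
\]
For $|m|\le a\le\frac65$ we have $0\le u(m)\le\frac7{16}nm^2$. Using $\ee^u\le1+u\,\ee^u$, we get
\[
X\le\sqrt{\frac{2\pi}n}+\int_\R u(m)\,\ee^{-nm^2/16}\,dm\le\sqrt{\frac{2\pi}n}\,\Big(1+C_0\Big(\theta+\frac1n\Big)\Big).
\]
Since $1/(1+t)\ge1-t$ for $t\ge0$, this proves \eqref{EqPointwise}.

\step{3}{Averaging over the lines.}
By Lemma \ref{LemSaddle}(i) and (ii), $\langle\theta\rangle\le6\langle q\rangle\le6\eps/(J-1)$. Inserting \eqref{EqPointwise} into \eqref{EqLines} completes the proof.
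\end{proof}

\begin{remark}
The right-hand side of \eqref{EqPointwise} is affine in $\theta$. This is why the first moment of $\theta$ suffices, and no tail estimate on $\Sigma$ is required.
\end{remark}

\subsection{The mass of the equilibrium potential}\label{SecMass}

\begin{proposition}\label{PropMass}
We have
\[
\int_{\R^N}f^*\,\ee^{-\HH}\,dx=\sqrt{\frac{J+2}2}\ \ee^{-N\bH(-\ms)}\,(1+O(\eps)).
\]
\end{proposition}

\begin{proof}
\step{1}{An exact one-dimensional formula.}
The dynamics is invariant under $x\mapsto-x$, and this map exchanges $B^-$ and $B^+$. By recurrence, $f^*(x)+f^*(-x)=1$. Since $\HH$ is even, the mass equals $Z/2$, where $Z=\int\ee^{-\HH}dx$. The Gaussian identity
\[
\ee^{nJ(Px)^2/2}=\sqrt{\frac n{2\pi J}}\int_\R\ee^{-ns^2/(2J)+ns\,Px}\,ds,
\]
together with \eqref{EqHam} and Tonelli's theorem, gives
\[
Z=\sqrt{\frac n{2\pi J}}\int_\R\exp\Big(-n\Big[\frac{s^2}{2J}-\eps\varphi_\eps^*(s/\eps)\Big]\Big)\,ds .
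\]
Substitute $s=\eps\varphi_\eps'(m)=Jm+U'(m)$, which is an increasing diffeomorphism of $\R$. By Section \ref{SecCramer}, $\eps\varphi_\eps^*(s/\eps)=sm-\frac J2m^2-U(m)$. So the square bracket equals $U(m)+U'(m)^2/(2J)$, an even function of $m$. Restricting to $m\ge0$ and writing $m=\ms+t$, we arrive at
\begin{equation}\label{EqExact}
\frac Z2=\sqrt{\frac n{2\pi J}}\ \ee^{-nU(\ms)}\,I,\qquad I=\int_{-\ms}^\infty\big(J+U''(\ms+t)\big)\,\ee^{-nW(t)}\,dt,
\end{equation}
where $W(t)=U(\ms+t)-U(\ms)+U'(\ms+t)^2/(2J)$.

\step{2}{Comparison with a fixed polynomial.}
Replacing $U$ by $\psi$ and $\ms$ by $1$ in $W$ produces
\[
W_0(t)=\psi(1+t)-\psi(1)+\frac{\psi'(1+t)^2}{2J}=t^2(2+t)^2\Big(\frac14+\frac{(1+t)^2}{2J}\Big).
\]
Lemma \ref{LemLandscape} gives $U''(\ms+t)=\psi''(1+t)+O(\eps(1+t^2))$. Integrating twice from $t=0$, where $U'(\ms)=\psi'(1)=0$, yields
\begin{align*}
U'(\ms+t)&=\psi'(1+t)+O\big(\eps(|t|+|t|^3)\big),\\
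U(\ms+t)-U(\ms)&=\psi(1+t)-\psi(1)+O\big(\eps(t^2+t^4)\big).
\end{align*}
Hence $W(t)=W_0(t)+O(\eps(t^2+t^6))$. For $t\ge-\frac32$ we have $W_0(t)\ge c(t^2+t^6)$ and $\psi_J''(1+t)\ge c(1+t^2)$. Therefore, uniformly in $t\ge-\frac32$,
\begin{equation}\label{EqCompare}
W(t)=W_0(t)\,(1+O(\eps)),\qquad J+U''(\ms+t)=\psi_J''(1+t)\,(1+O(\eps)).
\end{equation}

\step{3}{Laplace's method.}
For $b\in\{\frac12,\frac32\}$, let $I_b(k)=\int_{-b}^\infty\psi_J''(1+t)\,\ee^{-kW_0(t)}\,dt$. By \eqref{EqCompare} and $\frac12\le\ms\le\frac32$,
\[
(1-C\eps)\,I_{1/2}\big((1+C\eps)n\big)\le I\le(1+C\eps)\,I_{3/2}\big((1-C\eps)n\big).
\]
The functions $I_b$ depend on neither $\eps$ nor $N$. Since $\psi_J''(1)=J+2$ and $W_0''(0)=2(J+2)/J$, Laplace's method (Section \ref{SecLaplace}) gives
\[
I_b(k)=\sqrt{\pi J(J+2)/k}\ \big(1+O(1/k)\big)\qquad\text{as }k\to\infty .
\]
Thus $I=\sqrt{\pi J(J+2)/n}\,(1+O(\eps))$. The claim follows from \eqref{EqExact}, because $nU(\ms)=N\bH(-\ms)$.
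\end{proof}

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

Apart from Lemma \ref{LemPot}, the proof relies only on the following classical facts.

\subsection{The Cram\'er transform}\label{SecCramer}

Differentiating under the integral shows that $(\varphi_\eps^*)'(\sigma)$ and $(\varphi_\eps^*)''(\sigma)$ are the mean and the variance of the probability measure proportional to $\ee^{\sigma z-\psi_J(z)/\eps}dz$. This measure has full support, so $\varphi_\eps^*$ is strictly convex and grows superlinearly. Hence $(\varphi_\eps^*)'$ is an increasing diffeomorphism of $\R$, with inverse $\varphi_\eps'$. For $\sigma=\varphi_\eps'(m)$ we have
\[
\varphi_\eps^*(\sigma)=\sigma m-\varphi_\eps(m),\qquad(\varphi_\eps^*)'(\sigma)=m,\qquad(\varphi_\eps^*)''(\sigma)=1/\varphi_\eps''(m).
\]

\subsection{Two results on log-concave measures}\label{SecLogConcave}

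\emph{Pr\'ekopa's theorem} \cite{Pre73}. If $V:\R^d\times\R\to\R$ is convex and $\int_{\R^d}\ee^{-V(y,m)}dy$ is finite for every $m$, then this integral is a log-concave function of $m$.

\medskip\noindent
\emph{The Brascamp--Lieb inequality} \cite[Theorem 4.1]{BL76}, in dimension one and for the identity function. Let $S\in C^2(\R)$ satisfy $\inf S''>0$, and let $\pi$ be the probability measure proportional to $\ee^{-S(z)}dz$. Then the variance of $\pi$ is at most $\int(1/S'')\,d\pi$.

\subsection{Laplace's method}\label{SecLaplace}

Let $b>0$, and let $g$ and $V$ be fixed polynomials with $g(0)>0$, $V(0)=0$ and $V(t)\ge\gamma t^2$ on $[-b,\infty)$ for some $\gamma>0$. Then, as $k\to\infty$,
\[
\int_{-b}^\infty g(t)\,\ee^{-kV(t)}\,dt=g(0)\sqrt{\frac{2\pi}{kV''(0)}}\ \big(1+O(1/k)\big),
\]
with an implied constant depending on $b$, $g$ and $V$; see \cite[Chapter 4]{dB}.

\end{document}
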